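\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\can}{{}^{\omega}2}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rng}{{\rm rng}}
\newcommand{\da}{{\rm da}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\ari}{{\rm ar}}
\newcommand{\Da}[1]{(\circledast^{\rm Da}_{#1})}
\newcommand{\bb}{{\bf b}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\mbR}{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

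\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Layer Cake]{The Layer Cake:\\ the problems of Davies and Ulam in
higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\da(n)$ be the number of passages to a pointwise limit needed to get all
functions $f:\mbR^n\longrightarrow\mbR$ from finite sums of products
$g^0(x_0)\cdots g^{n-1}(x_{n-1})$. Davies' property is equivalent to
$\da(2)=1$. We determine which sequences of countable ordinals can occur as
$\langle\da(n):n\geq 1\rangle$: the only restrictions are
\[0=\da(1)<\da(2)\leq\da(3)\leq\ldots\quad\mbox{ and }\quad
\da(mn)\leq\da(m)+\da(n).\]
This answers Miller's question on the Borel hierarchy generated by cubes, and
a question of Ros{\l}anowski and Shelah. We also solve the cylinder problem of
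Ciesielski and Galvin. In ZFC, some subset of $(\con^{++})^3$ is outside the
$\sigma$--algebra generated by cylinders. In dimensions four and higher, for
any given $\lambda$, it is consistent with CH that cylinders generate all
subsets of the corresponding power of $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}
Our starting point is the following statement, one for each integer $n\geq 2$:
\begin{enumerate}
\item[$\Da{n}$] Each $f:\mbR^n\longrightarrow\mbR$ is the sum of a pointwise
convergent series
\[f(x_0,\ldots,x_{n-1})=\sum_{k<\omega}g^0_k(x_0)\cdots g^{n-1}_k(x_{n-1}),\]
where the $g^i_k$ are arbitrary real functions.
\end{enumerate}
For $n=2$ this is Davies' property. It is closely tied to Ulam's question
whether the rectangles $A\times B$, with arbitrary sides $A,B\subseteq\mbR$,
generate $\cP(\mbR^2)$ as a $\sigma$--algebra. In two variables a good deal is
known.

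\begin{theorem}
\label{known}
\begin{enumerate}
\item (Davies \cite{Da74}, Shelah \cite[\S 3]{Sh:675})\quad $\Da{2}$ follows
from CH, and even from ${\bf MA}(\sigma\mbox{--centered})$. It fails after
adding $\aleph_2$ Cohen reals.
\item (Ros{\l}anowski and Shelah \cite{RoSh:686})\quad $\Da{2}$ is strictly
weaker than ${\bf MA}(\sigma\mbox{--centered})$. It implies that every plane
set has finite Borel rank over the rectangles.
\item (Rao \cite{Ra69}, Kunen \cite{Ku68})\quad Ulam's question has a positive
answer under CH or ${\bf MA}$, and a negative answer in the Cohen model.
\item (Miller \cite[Theorem 37]{Mi79})\quad The first level of the Borel
hierarchy over the rectangles which contains all plane sets can be any given
countable successor ordinal $\alpha\geq 2$.
\end{enumerate}
\end{theorem}

Ros{\l}anowski and Shelah asked at the end of \cite{RoSh:686} if the last
implication in \ref{known}(2) can be reversed. Two older questions concern the
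two ways of lifting Ulam's problem to higher dimensions; both are recorded in
\cite[\S 7]{Mi15}. Miller asked if the Borel hierarchy generated by the cubes
$A\times B\times C$ in $\mbR^3$ can behave differently from the one generated
by the rectangles in $\mbR^2$. Ciesielski and Galvin \cite{CiGa87} asked if it
is consistent that all subsets of $(\con^{++})^3$ are in the $\sigma$--algebra
generated by cylinders, that is, by sets depending on two coordinates only. We
answer all three questions.

The first two are instances of one classification problem.

\begin{definition}
\label{classes}
\begin{enumerate}
\item $\cD^n_0$ is the family of finite sums of functions on $\mbR^n$ of the
form $g^0(x_0)\cdots g^{n-1}(x_{n-1})$. For $0<\gamma<\omega_1$,
$\cD^n_\gamma$ is the family of pointwise limits of sequences from
$\bigcup_{\delta<\gamma}\cD^n_\delta$.
\item $\da(n)$ is the least $\gamma$ such that $\cD^n_\gamma$ contains all
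functions $f:\mbR^n\longrightarrow\mbR$. If there is no such $\gamma$ then
$\da(n)=\infty$.
\item A sequence $\bar{\beta}=\langle\beta_n:1\leq n<\omega\rangle$ of
countable ordinals is {\em admissible} if
\[0=\beta_1<\beta_2\leq\beta_3\leq\ldots\quad\mbox{ and }\quad
(\forall m,n\geq 1)(\beta_{mn}\leq\beta_m+\beta_n).\]
\end{enumerate}
\end{definition}

We will see that $\Da{n}$ says exactly that $\da(n)=1$. Also, for
$\gamma\geq 1$, the inequality $\da(n)\leq\gamma$ says that level $\gamma+1$
of the Borel hierarchy over $n$--dimensional boxes contains all sets.

\begin{theorem}
\label{mainA}
\begin{enumerate}
\item Either $\da(n)=\infty$ for all $n\geq 2$, or the sequence
$\langle\da(n):1\leq n<\omega\rangle$ is admissible.
\item If $\bar{\beta}$ is admissible and
$\kappa=\kappa^{<\kappa}>\aleph_\omega$, then some ccc forcing notion of size
$\kappa$ forces that $\con=\kappa$ and $\da(n)=\beta_n$ for all $n\geq 1$.
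\end{enumerate}
\end{theorem}

For example, Davies' property implies $\da(n)\leq\lceil\log_2 n\rceil$, and
equality may hold for all $n$ at once. The substitution argument behind
\ref{mainA}(1) is not new. Larson, Miller, Stepr\={a}ns and Weiss \cite{LMSW}
use it to get a ternary universal function from a binary one, and they point
out that it raises the Baire class. Part (2) shows that this loss cannot be
avoided, and that there are no further relations between the dimensions. A
related dependence on dimension was found by Brendle \cite{Br16}, who forced a
Q--set whose square is not a Q--set. His theorem is about one particular
space, while a lower bound on $\da(n)$ has to hold for all separable
metrizable topologies on the set $\mbR$ together.

To state the second result, let $P_n(\lambda)$ mean that every subset of
$\lambda^{n+1}$ is in the $\sigma$--algebra generated by the sets which depend
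on $n$ coordinates only. Ciesielski and Galvin \cite{CiGa87} proved that
$P_n(\lambda)$ implies both $P_{n+1}(\lambda^+)$ and $\lambda\leq\beth_n$. So
a positive answer to Ulam's question gives $P_n(\con^{+(n-1)})$, and the
problem is whether $P_n(\con^{+n})$ may hold. It turns out to be consistent
precisely when $n\geq 3$.

\begin{theorem}
\label{mainB}
\begin{enumerate}
\item $P_2(\con^{++})$ is false.
\item Assume GCH and let $\lambda$ be any cardinal. In some cardinal
preserving forcing extension, CH holds and $P_n(\lambda)$ holds for all
$n\geq 3$.
\end{enumerate}
\end{theorem}

Section 2 relates series to boxes and proves \ref{mainA}(1). In Section 3 we
define the forcing notion and get the upper bounds for \ref{mainA}(2). No
iteration is used: we add a generic valuation of a single infinite Boolean
circuit, which is wired so as to code its own values. The trees in this
circuit and the rank argument \ref{lowrank} are adapted from Miller's
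$\alpha$--forcing \cite{Mi79}, \cite{Mi95}. The lower bounds are in Section 4.
The new point there is a rank which counts how many members of a free
$n$--tuple are needed to define a node of the circuit. Section 5 deals with
cylinders and does not depend on Sections 3 and 4.
\medskip

\noindent{\bf Notation}\qquad For Borel sets and Baire classes we follow
Kechris \cite{Ke95}. As in \cite{RoSh:686}, $p\leq q$ means that the condition
$q$ is {\em stronger} than $p$.

\begin{notation}
\begin{enumerate}
\item $\con=2^{\aleph_0}$, and $\con^{+n}$ is its $n$-th successor. Sums of
ordinals are ordinal sums.
\item A bar marks a sequence, and the terms of $\bar{u}$ are $u_0,u_1,\ldots$
Names in a forcing language carry a dot.
\item ${\bf\Pi}^0_0$ is the class of clopen sets. In a forcing extension, a
Borel set from the ground model is interpreted by its code.
\end{enumerate}
\end{notation}

\section{Series and boxes}

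\begin{definition}
\begin{enumerate}
\item $\cR_n$ is the family of all {\em boxes} $A_0\times\ldots\times A_{n-1}$,
where $A_i\subseteq\mbR$, and $\Pi_0(\cR_n)$ is the algebra of their finite
unions. For $0<\gamma<\omega_1$, $\Sigma_\gamma(\cR_n)$ consists of the
countable unions of sets from $\bigcup_{\delta<\gamma}\Pi_\delta(\cR_n)$, and
$\Pi_\gamma(\cR_n)$ consists of the complements of such unions.
\item A topology on the set $\mbR$ is {\em good} if it is induced by a
one-to-one function $e:\mbR\longrightarrow\can$.
\end{enumerate}
\end{definition}

Neither here nor in \ref{classes} does the structure of the domain $\mbR$
matter, so we may replace it by any set of size $\con$.

\begin{remark}
\label{good}
Any countably many subsets of $\mbR$ are clopen in some good topology: include
their characteristic functions among the coordinates of $e$. Consequently any
countably many real functions are continuous in some good topology. Open sets
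in a finite power of a good topology are countable unions of boxes. Hence, for
$\gamma\geq 1$, a set is in $\Sigma_\gamma(\cR_n)$ if and only if it is
${\bf\Sigma}^0_\gamma$ in the $n$-th power of some good topology.
\end{remark}

The next proposition should be compared with the description in \cite{LMSW} of
universal functions of level 2 as limits of continuous functions.

\begin{proposition}
\label{translate}
Let $n\geq 2$ and $1\leq\gamma<\omega_1$.
\begin{enumerate}
\item $\da(n)\leq\gamma$ if and only if
$\cP(\mbR^n)=\Sigma_{\gamma+1}(\cR_n)$.
\item $\Da{n}$ holds if and only if $\da(n)\leq 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with functions of the first class.

\begin{claim}
\label{series}
If $f:\mbR^n\longrightarrow\mbR$ is a pointwise limit of functions $f_k$
continuous in the $n$-th power of a good topology, then $f$ is the sum of a
series as in $\Da{n}$. In particular $f\in\cD^n_1$.
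\end{claim}

\begin{proof}[Proof of the claim]
Let $e$ induce the topology. Let $\cQ_j$ be the finite partition of $\mbR^n$
into non-empty boxes according to the value of
$\langle e(x_i)\rest j:i<n\rangle$. For $Q\in\cQ_j$ let $k(j,Q)$ be the
largest $k\leq j$ such that the oscillation of $f_k$ on $Q$ is at most
$2^{-k}$ (and $0$ if there is none). Let $s_j$ be constant on each
$Q\in\cQ_j$, equal there to one of the values of $f_{k(j,Q)}$ on $Q$.

Fix $\bar{x}$ and let $\bar{x}\in Q_j\in\cQ_j$. By the continuity of each
$f_k$ at $\bar{x}$, the numbers $k_j=k(j,Q_j)$ tend to infinity, and
$|s_j(\bar{x})-f_{k_j}(\bar{x})|\leq 2^{-k_j}$ for large $j$. So
$s_j(\bar{x})$ converges to $f(\bar{x})$.

Put $s_{-1}=0$ and write $s_j-s_{j-1}=\sum_{Q\in\cQ_j}c_{j,Q}\chi_Q$. Each
$c_{j,Q}\chi_Q$ is a product of functions of one variable. List these terms in
one series, in the order of increasing $j$. The members of $\cQ_j$ are
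disjoint, so a partial sum ending in the $j$-th block takes at $\bar{x}$ one
of the values $s_{j-1}(\bar{x})$, $s_j(\bar{x})$. Thus the series converges to
$f$.
\end{proof}

By \ref{good}, a function from $\cD^n_\gamma$ is of Baire class $\gamma$ in
the $n$-th power of some good topology. The converse follows from \ref{series}
by induction on $\gamma\geq 1$. Recall that a real function on a metrizable
space is of Baire class $\gamma$ if and only if the preimages of open sets are
${\bf\Sigma}^0_{\gamma+1}$ (see \cite[24.3, 24.10]{Ke95}).

For (1), from left to right, apply this to characteristic functions. From
right to left, given $f$, choose one good topology in which the preimages of
all rational open intervals are ${\bf\Sigma}^0_{\gamma+1}$. In (2) one
implication is trivial and the other is \ref{series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}(1)]
Plainly $\da(1)=0$. The sections $f(x,\cdot)$ of a function $f\in\cD^2_0$ span
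a space of finite dimension, so the characteristic function of the diagonal
shows that $\da(2)>0$. Fixing one variable gives $\da(n)\leq\da(n+1)$.

Suppose that $\da(m),\da(n)<\infty$. A function on $\mbR^{mn}$ may be treated
as a function of $n$ variables ranging over the set $\mbR^m$, which has size
$\con$. We claim that if it is then in $\cD^n_\gamma$, it belongs to
$\cD^{mn}_{\da(m)+\gamma}$. For $\gamma=0$ this holds because our classes are
closed under finite sums, finite products and adding dummy variables. The rest
is an immediate induction on $\gamma$. Hence $\da(mn)\leq\da(m)+\da(n)$.

Finally, if $\da(n)<\infty$ for one $n\geq 2$, then $\da(n^j)<\infty$ for all
$j$, and so all the values are countable ordinals.
\end{proof}

\section{A generic circuit}
In this section and the next we fix an admissible sequence $\bar{\beta}$ and
an uncountable cardinal $\kappa=\kappa^{<\kappa}$. The following fact is
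standard; for $m=2$ see \cite{LMSW}.

\begin{proposition}
\label{universal}
If $|Z|=\kappa$ then there is a function
$\tau:\bigcup_{2\leq m<\omega}\kappa^m\longrightarrow Z$ such that for every
$m\geq 2$ and $F:\kappa^m\longrightarrow Z$, some
$h:\kappa\longrightarrow\kappa$ satisfies
\[(\forall\bar{\xi}\in\kappa^m)\big(F(\bar{\xi})=\tau(h\circ\bar{\xi})\big).\]
\end{proposition}

\begin{proof}
Fix $m$. Let $\langle(\zeta_u,f_u):u<\kappa\rangle$ list all pairs $(\zeta,f)$
with $\zeta<\kappa$ and $f:(\zeta+1)^m\longrightarrow Z$. For
$\bar{u}\in\kappa^m$ take the first $i$ for which $\zeta_{u_i}$ is largest and
put $\tau(\bar{u})=f_{u_i}(\zeta_{u_0},\ldots,\zeta_{u_{m-1}})$. Given $F$,
let $h(\xi)$ be an index of the pair $(\xi,F\rest(\xi+1)^m)$.
\end{proof}

For each $1<\gamma<\omega_1$ fix a non-decreasing sequence
$\langle\gamma[k]:k<\omega\rangle$ of non-zero ordinals such that
$\sup_k(\gamma[k]+1)=\gamma$.

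\begin{definition}
\label{circuit}
\begin{enumerate}
\item A set $T$ of finite sequences of integers, and the heights $\hgt(t)$ of
its members, are generated by two rules. For $2\leq m<\omega$ and $j<\omega$,
the sequence $\langle m,j\rangle$ is in $T$ and has height $\beta_m$; these
sequences are the {\em roots}. If $t\in T$ has height $\gamma>1$ and
$k<\omega$, then $t\conc\langle k\rangle$ is in $T$ and has height
$\gamma[k]$. The first term of $t\in T$ is called $m(t)$.
\item The set $W$ of {\em variables} consists of the following distinct formal
symbols (coded as finite sequences):
\begin{itemize}
\item {\em free variables} $a(\bar{u})$, for $\bar{u}\in\kappa^m$ and
$2\leq m<\omega$,
\item {\em inputs} $x(t,k,i,u)$, for $t\in T$ of height $1$, $k<\omega$,
$i<m(t)$ and $u<\kappa$,
\item {\em gates} $g(t,\bar{u})$, for $t\in T$ and $\bar{u}\in\kappa^{m(t)}$.
\end{itemize}
For $w\in W$ we let $o(w)$ be $\rng(\bar{u})$, $\{u\}$ or $\rng(\bar{u})$,
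respectively.
\item For a gate $v=g(t,\bar{u})$ and $k<\omega$ let
\[C_k(v)=\left\{\begin{array}{ll}
\{g(t\conc\langle k\rangle,\bar{u})\}&\mbox{ if }\hgt(t)>1,\\
\{x(t,k,i,u_i):i<m(t)\}&\mbox{ if }\hgt(t)=1.
\end{array}\right.\]
The sets $\{v\}\cup C_k(v)$ are called {\em forbidden}.
\end{enumerate}
\end{definition}

Note that, for a fixed gate $v$, the sets $C_k(v)$ are finite, non-empty and
pairwise disjoint. Let $Z$ be the set of all finite partial functions from $W$
to $2$, and let $\tau$ be given by \ref{universal} for this $Z$.

\begin{definition}
\label{forcing}
The forcing notion $\bP=\bP^\kappa_{\bar{\beta}}$ is the following.
\smallskip

\noindent{\bf A condition} is a function $p\in Z$ such that
\begin{enumerate}
\item[$(\odot_1)$] no forbidden set is included in $p^{-1}(1)$,
\item[$(\odot_2)$] if $t$ is a root and $p(g(t,\bar{u}))=1$, then
$\tau(\bar{u})\subseteq p$.
\end{enumerate}
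{\bf The order} is inclusion.
\end{definition}

\begin{remark}
\label{basic}
\begin{enumerate}
\item A condition remains a condition if we give the value $0$ to finitely
many new variables, or any value to a new free variable.
\item Conditions $p,q$ are compatible if and only if $p\cup q$ is a function
satisfying $(\odot_1)$. In this case $p\cup q\in\bP$.
\item So if $G\subseteq\bP$ is generic, then $\bb=\bigcup G$ is a function
from all of $W$ to $2$, and $G=\{p\in\bP:p\subseteq\bb\}$.
\end{enumerate}
\end{remark}

\begin{proposition}
\label{ccc}
$\bP$ is a ccc forcing notion of size $\kappa$, and
$\forces_{\bP}\con=\kappa$.
\end{proposition}

\begin{proof}
For $p\in\bP$ let $o(p)=\bigcup\{o(w):w\in\dom(p)\}$. If $R\subseteq\kappa$ is
finite then $W_R=\{w\in W:o(w)\subseteq R\}$ is countable. So, by the
$\Delta$--system lemma, among uncountably many conditions we find two, $p$ and
$q$, such that $p\rest W_R=q\rest W_R$ for $R=o(p)\cap o(q)$. Then each
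$w\in\dom(q)$ with $o(w)\subseteq o(p)$ is in $\dom(p)$ and has $p(w)=q(w)$,
and symmetrically. In particular $p\cup q$ is a function. Suppose that it
takes the value $1$ on all of $\{v\}\cup C_k(v)$, where, say, $v\in\dom(p)$.
Each $w\in C_k(v)$ satisfies $o(w)\subseteq o(v)\subseteq o(p)$, so already
$p$ violates $(\odot_1)$. Thus $p,q$ are compatible.

Since $|\bP|=\kappa=\kappa^{\aleph_0}$, we get $\forces_{\bP}\con\leq\kappa$.
By \ref{basic}(1), the reals $k\mapsto\bb(a(\xi,k))$, for $\xi<\kappa$, are
pairwise distinct.
\end{proof}

In the extension we will use $\kappa$ in place of $\mbR$ as the domain, so
boxes will be subsets of $\kappa^m$.

\begin{proposition}
\label{upper}
For each $m\geq 2$,\quad
$\forces_{\bP}\cP(\kappa^m)=\Sigma_{\beta_m+1}(\cR_m)$.
\end{proposition}

\begin{proof}
Let $G\subseteq\bP$ be generic over $\bV$ and let $\bb=\bigcup G$.

\begin{claim}
\label{equations}
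\begin{enumerate}
\item For a gate $v$, we have $\bb(v)=0$ if and only if
$C_k(v)\subseteq\bb^{-1}(1)$ for some $k$.
\item For $\bar{u}\in\kappa^m$, we have $\tau(\bar{u})\subseteq\bb$ if and
only if $\bb(g(\langle m,k\rangle,\bar{u}))=1$ for some $k$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
The implications from right to left follow from $(\odot_1)$ and $(\odot_2)$.
For the others we use density. Given $p\in\bP$, call $k<\omega$ {\em fresh} if
it is not a term of any $t\in T$ appearing in a variable from $\dom(p)$, and
it is not the second argument of any input from $\dom(p)$.

Suppose that $p(v)=0$, where $v=g(t,\bar{u})$. Take a fresh $k$ and let $q$
extend $p$ by the value $1$ on $C_k(v)$. This does not affect $(\odot_2)$. We
check $(\odot_1)$ for the forbidden sets which meet $C_k(v)$. One of them is
$\{v\}\cup C_k(v)$, and $q(v)=0$. If $\hgt(t)>1$, then the others are of the
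form $\{v'\}\cup C_{k'}(v')$ with $v'=g(t\conc\langle k\rangle,\bar{u})$, and
$C_{k'}(v')$ is disjoint from $\dom(q)$. If $\hgt(t)=1$, then the others are
of the form $\{v'\}\cup C_k(v')$ with $v'=g(t,\bar{u}')$ and $u'_i\neq u_i$
for some $i$. Here $x(t,k,i,u'_i)\notin\dom(q)$. So $q\in\bP$.

Suppose now that $\tau(\bar{u})\subseteq p$. Take a fresh $k$ and extend $p$
by the value $1$ at $v=g(\langle m,k\rangle,\bar{u})$. Then $(\odot_2)$ holds.
The only forbidden sets containing $v$ are the sets $\{v\}\cup C_{k'}(v)$, and
each $C_{k'}(v)$ is disjoint from $\dom(p)\cup\{v\}$. So again we get a
condition.
\end{proof}

For $t\in T$ with $m(t)=m$ let
$E_t=\{\bar{u}\in\kappa^m:\bb(g(t,\bar{u}))=1\}$. By \ref{equations}(1), the
complement of $E_t$ is
\[\bigcup_{k<\omega}\ \prod_{i<m}\{u<\kappa:\bb(x(t,k,i,u))=1\}
\qquad\mbox{ or }\qquad\bigcup_{k<\omega}E_{t\conc\langle k\rangle},\]
according as $\hgt(t)=1$ or $\hgt(t)>1$. By induction,
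$E_t\in\Pi_{\hgt(t)}(\cR_m)$. Hence, by \ref{equations}(2),
\[E=\{\bar{u}\in\kappa^m:\tau(\bar{u})\subseteq\bb\}=
\bigcup_{k<\omega}E_{\langle m,k\rangle}\in\Sigma_{\beta_m+1}(\cR_m).\]

Now let $\dot{A}$ be a name for a subset of $\kappa^m$. Fix a function
$\bot\in Z$ which violates $(\odot_1)$, so $\bot\not\subseteq\bb$. Working in
$\bV$, choose for each $\bar{\xi}\in\kappa^m$ an antichain maximal among the
conditions forcing $\bar{\xi}\in\dot{A}$. It is countable and may be empty.
Add $\bot$ to it and list the resulting set as
$\{F_j(\bar{\xi}):j<\omega\}$. Let $h_j$ be given by \ref{universal} for
$F_j$. Then
\[\dot{A}^G=\bigcup_{j<\omega}\{\bar{\xi}:F_j(\bar{\xi})\subseteq\bb\}=
\bigcup_{j<\omega}\{\bar{\xi}:h_j\circ\bar{\xi}\in E\}.\]
Preimages of boxes under the maps $\bar{\xi}\mapsto h_j\circ\bar{\xi}$ are
boxes, so $\dot{A}^G\in\Sigma_{\beta_m+1}(\cR_m)$.
\end{proof}

The rest of the section prepares the lower bounds.

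\begin{definition}
\label{rank}
A function $\rho:W\longrightarrow\omega_1$ is a {\em rank} if for every gate
$v=g(t,\bar{u})$:
\begin{enumerate}
\item[(a)] $\rho(w)\leq\rho(v)$ for all $k<\omega$ and $w\in C_k(v)$,
\item[(b)] if $\delta<\rho(v)$ then, for all but finitely many $k$, there is
$w\in C_k(v)$ with $\rho(w)\geq\delta$,
\item[(c)] if $t$ is a root then $\rho(w)\leq\rho(v)$ for all
$w\in\dom(\tau(\bar{u}))$.
\end{enumerate}
For $p\in\bP$ we then put $\rho(p)=\max(\{0\}\cup\rho[\dom(p)])$.
\end{definition}

\begin{proposition}
\label{lowrank}
Let $\rho$ be a rank and let $\dot{y}$ be a $\bP$--name for an element of
$\can$. Assume that for each $j<\omega$ there is a maximal antichain of $\bP$
whose members have rank $0$ and decide $\dot{y}(j)$. Suppose that
$\delta<\omega_1$, $B\subseteq\can$ is a ${\bf\Pi}^0_\delta$ set coded in
$\bV$, and $p\forces\dot{y}\in B$. Then there is $q\in\bP$ compatible with $p$
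such that $\rho(q)\leq\delta$ and $q\forces\dot{y}\in B$.
\end{proposition}

\begin{proof}
We use induction on $\delta$.
\medskip

\noindent{\sc Case 1:}\qquad $\delta=0$.\\
The set $B$ depends on finitely many coordinates $j$. Choose an extension of
$p$ which is above a member of each of the corresponding antichains, and let
$q$ be the union of those members. Then $q$ has rank $0$ and decides
``$\dot{y}\in B$''. It is compatible with $p$, so the decision is positive.
\medskip

\noindent{\sc Case 2:}\qquad $\delta>0$.\\
For each gate $v\in\dom(p)$ with $\rho(v)>\delta$ use \ref{rank}(b) to choose
$k_v<\omega$ such that, for $k\geq k_v$, the set $C_k(v)$ is disjoint from
$\dom(p)$ and has an element of rank $\geq\delta$. Extend $p$ to a condition
$p^+$ by giving the value $0$ to all new variables from the sets $C_k(v)$, for
$v$ as above and $k<k_v$. Let
\[q=p^+\rest\{w\in W:\rho(w)\leq\delta\}.\]
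By \ref{rank}(c) this is a condition, and $p,q\leq p^+$.

\begin{claim}
\label{reduct}
If $r\in\bP$ is compatible with $q$ and $\rho(r)<\delta$, then $r$ is
compatible with $p$.
\end{claim}

\begin{proof}[Proof of the claim]
As $\dom(r)\cap\dom(p^+)\subseteq\dom(q)$, the union $p^+\cup r$ is a
function. Suppose that $p\cup r$ takes the value $1$ on all of
$\{v\}\cup C_k(v)$. If $\rho(v)\leq\delta$ then, by \ref{rank}(a), so does
$q\cup r$, which is impossible. Hence $\rho(v)>\delta$ and $v\in\dom(p)$. If
$k<k_v$ then $\{v\}\cup C_k(v)\subseteq\dom(p^+)$, and $p^+$ violates
$(\odot_1)$. If $k\geq k_v$ then $C_k(v)$ has an element which is neither in
$\dom(p)$ nor in $\dom(r)$. Both are contradictions.
\end{proof}

Write $\can\setminus B=\bigcup_{j<\omega}B_j$, where $B_j$ is
${\bf\Pi}^0_{\delta_j}$ and $\delta_j<\delta$. If $q$ does not force
$\dot{y}\in B$, then $q'\forces\dot{y}\in B_j$ for some $q'\geq q$ and $j$.
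The inductive hypothesis gives a condition $r$ compatible with $q'$, and so
with $q$, such that $\rho(r)<\delta$ and $r\forces\dot{y}\in B_j$. By
\ref{reduct}, $r$ is compatible with $p$. This contradicts
$p\forces\dot{y}\in B$.
\end{proof}

\section{Davies' Problem in $n$ variables}
Here we show that the estimate in \ref{upper} is exact. The witness is the
generic set given by the free variables.

\begin{theorem}
\label{lower}
Let $n\geq 2$ and $\aleph_n\leq\kappa$. Let $\dot{A}$ be a $\bP$--name for
the set $\{\bar{\xi}\in\kappa^n:\bb(a(\bar{\xi}))=1\}$. Then
\[\forces_{\bP}\dot{A}\notin\Sigma_{\beta_n}(\cR_n).\]
\end{theorem}

\begin{proof}
Suppose that a condition $p^*$ forces the opposite. Fix a code for the usual
universal ${\bf\Sigma}^0_{\beta_n}$ set $S\subseteq\can\times(\can)^n$ (see
\cite[22.3]{Ke95}). The proof of its universality can be repeated in any
extension of $\bV$. So, by \ref{good}, there are names $\dot{z}$ and
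$\dot{y}_\xi$ (for $\xi<\kappa$) for elements of $\can$ such that
\begin{enumerate}
\item[$(\otimes)$] $p^*\forces(\forall\bar{\xi}\in\kappa^n)\big(\bar{\xi}\in
\dot{A}\ \Leftrightarrow\ (\dot{z},\dot{y}_{\xi_0},\ldots,
\dot{y}_{\xi_{n-1}})\in S\big)$.
\end{enumerate}

Let $\chi$ be a sufficiently large regular cardinal. Let ${\mathfrak A}$ be
the structure $(H(\chi),\in)$ expanded by a well ordering and by constants for
$\tau$, $\bP$, $p^*$, $\dot{z}$ and $\langle\dot{y}_\xi:\xi<\kappa\rangle$.
For a finite $s\subseteq\kappa$ let $M(s)$ be the Skolem hull of $s$ in
${\mathfrak A}$; it is countable. As in Kuratowski's free set theorem
\cite{Ku51}, choose $\xi_{n-1},\ldots,\xi_0$, in this order, so that
\[\xi_i\in\omega_{i+1}\setminus\bigcup\big\{M(s\cup\{\xi_{i+1},\ldots,
\xi_{n-1}\}):s\subseteq\omega_i\mbox{ is finite}\big\}.\]
This is possible because the union has size $\aleph_i$. We get
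$\bar{\xi}\in\kappa^n$ such that
\[(\forall i<n)\big(\xi_i\notin M(\{\xi_j:j\neq i\})\big).\]

For $y\in H(\chi)$ let $\ari(y)$ be the least size of a non-empty set
$s\subseteq\{\xi_0,\ldots,\xi_{n-1}\}$ with $y\in M(s)$. If there is no such
set, let $\ari(y)=n$. Then $1\leq\ari(y)\leq n$ and $\ari(\bar{\xi})=n$.
Moreover,
\begin{enumerate}
\item[$(*)$] if $m\geq 1$ and $y$ is definable in ${\mathfrak A}$ from
$y_0,\ldots,y_{m-1}$, then
\[\ari(y)\leq\ari(y_0)+\ldots+\ari(y_{m-1}).\]
\end{enumerate}
Integers and members of $T$ are definable, so
\[\ari(a(\bar{u}))=\ari(g(t,\bar{u}))=\ari(\bar{u})\quad\mbox{ and }\quad
\ari(x(t,k,i,u))=\ari(u).\]
For $\bar{u}\in\kappa^m$ put $\ari^*(\bar{u})=\max\{\ari(u_i):i<m\}$. Define
$\rho:W\longrightarrow\omega_1$ by
\[\rho(w)=\left\{\begin{array}{ll}
\min\big\{\beta_{\ari(\bar{u})},\ \beta_{\ari^*(\bar{u})}+\hgt(t)\big\}&
\mbox{ if }w=g(t,\bar{u}),\\
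\beta_{\ari(w)}&\mbox{ if $w$ is not a gate.}
\end{array}\right.\]
In both cases $\rho(w)\leq\beta_{\ari(w)}$.

\begin{claim}
$\rho$ is a rank.
\end{claim}

\begin{proof}[Proof of the claim]
Let $v=g(t,\bar{u})$, $m=m(t)$, $\gamma=\hgt(t)$, $d=\ari(\bar{u})$ and
$d^*=\ari^*(\bar{u})$. By $(*)$ we have $d^*\leq d\leq d^*m$.

Suppose that $\gamma>1$. The only element of $C_k(v)$ has rank
$\min\{\beta_d,\beta_{d^*}+\gamma[k]\}$, which is at most $\rho(v)$. If
$\delta<\rho(v)$, then $\delta<\beta_d$ and
$\delta<\beta_{d^*}+\gamma=\sup_k(\beta_{d^*}+\gamma[k]+1)$. So for all large
$k$ this element has rank $\geq\delta$.

Suppose that $\gamma=1$. For every $k$, the largest rank of an element of
$C_k(v)$ is $\beta_{d^*}$, and
$\beta_{d^*}\leq\rho(v)\leq\beta_{d^*}+1$. Thus \ref{rank}(a) and
\ref{rank}(b) hold in both cases.

Finally let $t$ be a root, so $\gamma=\beta_m$. Since $\bar{\beta}$ is
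admissible,
\[\beta_d\leq\beta_{d^*m}\leq\beta_{d^*}+\beta_m,\]
and therefore $\rho(v)=\beta_d$. Each element $w$ of the finite set
$\dom(\tau(\bar{u}))$ is definable from $\bar{u}$. Hence $\ari(w)\leq d$ and
$\rho(w)\leq\beta_d$, as required in \ref{rank}(c).
\end{proof}

If a condition belongs to some $M(\{\xi_i\})$, then so do all variables in its
domain, and its rank is $\beta_1=0$. In particular $\rho(p^*)=0$. Each digit
of $\dot{z}$ or of $\dot{y}_{\xi_i}$ is decided by the members of a maximal
antichain which belongs to $M(\{\xi_i\})$. By the ccc this antichain is a
subset of $M(\{\xi_i\})$. So, identifying $(\can)^{n+1}$ with $\can$, we may
apply \ref{lowrank} to the name
$\dot{y}=(\dot{z},\dot{y}_{\xi_0},\ldots,\dot{y}_{\xi_{n-1}})$.

The free variable $a=a(\bar{\xi})$ has rank $\beta_n>0$, so it is not in
$\dom(p^*)$. Write $S=\bigcup_{j<\omega}B_j$, where $B_j$ is a
${\bf\Pi}^0_{\delta_j}$ set coded in $\bV$ and $\delta_j<\beta_n$. By
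$(\otimes)$, the condition $p^*\cup\{(a,1)\}$ has an extension $p$ which
forces $\dot{y}\in B_j$ for a particular $j$. By \ref{lowrank} there is $q$
compatible with $p$ such that $\rho(q)<\beta_n$ and $q\forces\dot{y}\in B_j$.
Then $p^*\cup q$ is a condition whose domain does not contain $a$. Its
extension $p^*\cup q\cup\{(a,0)\}$ forces both $\dot{y}\in S$ and
$\bar{\xi}\notin\dot{A}$, contrary to $(\otimes)$.
\end{proof}

We may now collect the results. The case $\kappa>\aleph_\omega$ of the next
statement is Theorem \ref{mainA}(2).

\begin{conclusion}
\label{exact}
The ccc forcing notion $\bP^\kappa_{\bar{\beta}}$ forces that $\con=\kappa$
and that, for every $n\geq 2$ with $\aleph_n\leq\kappa$,
\[\da(n)=\beta_n\quad\mbox{ and }\quad
\min\{\alpha:\cP(\mbR^n)=\Sigma_\alpha(\cR_n)\}=\beta_n+1.\]
\end{conclusion}

\begin{proof}
The value of $\con$ and the second equality are given by \ref{ccc},
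\ref{upper} and \ref{lower}. The first equality follows by
\ref{translate}(1), since $\da(n)\geq 1$.
\end{proof}

\begin{conclusion}
\label{answers}
Assume GCH. Each of the following statements holds in some ccc forcing
extension.
\begin{enumerate}
\item (For a given integer $d\geq 2$.)\quad $\da(n)=\lceil\log_d n\rceil$ for
all $n$. In particular, $\Da{n}$ holds if and only if $n\leq d$.
\item (For given ordinals $1\leq\gamma\leq\delta\leq\gamma+\gamma<\omega_1$.)
\quad $\con=\aleph_3$, the hierarchy over the rectangles first exhausts
$\cP(\mbR^2)$ at level $\gamma+1$, and the hierarchy over the cubes first
exhausts $\cP(\mbR^3)$ at level $\delta+1$.
\item $\con=\aleph_2$, $\cP(\mbR^2)=\Sigma_3(\cR_2)$, and $\Da{2}$ fails.
\end{enumerate}
\end{conclusion}

\begin{proof}
Use \ref{exact} and \ref{translate}(2). For (1) take
$\kappa=\aleph_{\omega+1}$ and $\beta_n=\lceil\log_d n\rceil$. For (2) take
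$\kappa=\aleph_3$ and
$\bar{\beta}=\langle 0,\gamma,\delta,\delta,\ldots\rangle$. For (3) take
$\kappa=\aleph_2$ and $\bar{\beta}=\langle 0,2,2,\ldots\rangle$. All these
sequences are admissible.
\end{proof}

Clause (2) answers Miller's question. Clause (3) answers the question of
Ros{\l}anowski and Shelah negatively; once \ref{translate} is available, that
answer can also be read off from Miller's theorem \ref{known}(4).

\section{When cylinders suffice}

\begin{definition}
Let $n\geq 1$ and let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item For $\bar{x}\in\lambda^{n+1}$ and $i\leq n$, the $i$-th {\em face} of
$\bar{x}$ is $\partial_i\bar{x}=\bar{x}\rest((n+1)\setminus\{i\})$. (So a face
is a function, and its domain tells us $i$.) A {\em cylinder} is a set of the
form $\{\bar{x}\in\lambda^{n+1}:\partial_i\bar{x}\in B\}$.
\item A function $h$ defined on the set of all faces {\em determines} a set
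$A\subseteq\lambda^{n+1}$ if the truth of ``$\bar{x}\in A$'' depends only on
the {\em pattern} $\langle h(\partial_i\bar{x}):i\leq n\rangle$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{pattern}
Each set in the $\sigma$--algebra generated by cylinders is determined by a
function with values in $\can$. If $\da(2)<\infty$, in particular under CH,
then the converse holds too.
\end{proposition}

\begin{proof}
Such a set is generated by countably many cylinders
$\{\bar{x}:\partial_{i_k}\bar{x}\in B_k\}$. Let $h(\sigma)$ be the
characteristic function of $\{k:\sigma\in B_k\}$.

Conversely, a set determined by $h$ is the preimage of a subset of
$(\can)^{n+1}$ under the pattern map. By \ref{mainA}(1) and \ref{translate},
this subset is in the $\sigma$--algebra generated by boxes. The preimage of a
box is an intersection of $n+1$ cylinders.
\end{proof}

The negative result uses a strong colouring, as does the criterion for the
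failure of $\Da{2}$ in \cite{RoSh:686}. We need the following theorem of
Todor\v{c}evi\'c \cite{To87} (see also \cite[Ch.~III]{Sh:g}): if $\mu$ is an
uncountable regular cardinal, then there is $c:[\mu^+]^2\longrightarrow\mu$
which maps $[Y]^2$ onto $\mu$ for every $Y\subseteq\mu^+$ of size $\mu^+$.

\begin{proof}[Proof of Theorem \ref{mainB}(1)]
Take such a colouring $c$ for $\mu=\con^+$ and let
\[A=\{(x,y,z)\in(\mu^+)^3:y<z\ \&\ x=c(\{y,z\})\}.\]
Suppose that $A$ is in the $\sigma$--algebra generated by cylinders. By
\ref{pattern} there are $h_0,h_1,h_2:\mu^+\times\mu^+\longrightarrow\can$ such
that the truth of ``$(x,y,z)\in A$'' depends only on
$\langle h_0(y,z),h_1(x,z),h_2(x,y)\rangle$. As $\mu>\con$, for each $y<\mu^+$
there are distinct $x_y,x'_y<\mu$ such that
\[h_1(x_y,y)=h_1(x'_y,y)\quad\mbox{ and }\quad h_2(x_y,y)=h_2(x'_y,y).\]
On some set $Y$ of size $\mu^+$ the pair $(x_y,x'_y)$ has a constant value
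$(x,x')$. Choose $y<z$ in $Y$ with $c(\{y,z\})=x$. Then $h_1(x,z)=h_1(x',z)$
because $z\in Y$, and $h_2(x,y)=h_2(x',y)$ because $y\in Y$. So $(x,y,z)$ and
$(x',y,z)$ have the same pattern. But the first triple is in $A$ and the
second is not.
\end{proof}

Together with \cite{CiGa87}, this shows that if Ulam's question has a positive
answer then $P_2(\lambda)$ is equivalent to $\lambda\leq\con^+$.

For the positive result we use Shelah's version of Martin's Axiom at
$\aleph_1$.

\begin{theorem}[Shelah \cite{Sh:80}]
\label{GMA}
Assume GCH and let $\lambda\geq\aleph_2$ be regular. Some $\sigma$--closed
$\aleph_2$--cc forcing notion forces CH together with the following statement.
Let $\bQ$ be a forcing notion of size at most $\lambda$ such that
\begin{enumerate}
\item[(a)] any two compatible conditions have a least upper bound,
\item[(b)] any increasing $\omega$--sequence has a least upper bound,
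\item[(c)] for each $\langle p_\alpha:\alpha<\omega_2\rangle\subseteq\bQ$
there are a club $E\subseteq\omega_2$ and a regressive function $f$ on
$\{\alpha\in E:{\rm cf}(\alpha)=\omega_1\}$ such that $p_\alpha,p_{\alpha'}$
are compatible whenever $f(\alpha)=f(\alpha')$.
\end{enumerate}
Then for any $\lambda$ dense subsets of $\bQ$ there is a directed subset of
$\bQ$ meeting all of them.
\end{theorem}

\begin{definition}
\label{twins}
Let $A\subseteq\lambda^{n+1}$ and let $p$ be a partial function from the set
of faces to $\omega_1$. We call $\bar{x},\bar{y}\in\lambda^{n+1}$
{\em $p$--twins} if either
\begin{enumerate}
\item[(i)] $p(\partial_i\bar{x})=p(\partial_i\bar{y})$ for all $i\leq n$, or
\item[(ii)] for some $j\leq n$ we have $\partial_j\bar{x}=\partial_j\bar{y}$,
and $p(\partial_i\bar{x})=p(\partial_i\bar{y})$ for all $i\neq j$.
\end{enumerate}
(Each equation between values of $p$ includes the demand that both sides are
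defined.) The forcing notion $\bQ_A$ is the following.
\smallskip

\noindent{\bf A condition} is a countable $p$ such that
$\bar{x}\in A\Leftrightarrow\bar{y}\in A$ for all $p$--twins
$\bar{x},\bar{y}$.

\noindent{\bf The order} is inclusion.
\end{definition}

\begin{proposition}
\label{QA}
Assume CH. Let $n\geq 3$ and $A\subseteq\lambda^{n+1}$.
\begin{enumerate}
\item For each face $\sigma$, the set $\{p\in\bQ_A:\sigma\in\dom(p)\}$ is
dense.
\item $\bQ_A$ satisfies the demands (a)--(c) of \ref{GMA}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\qquad Let $p\in\bQ_A$, and let $\sigma\notin\dom(p)$ be a face omitting
the coordinate $\ell$. Put $q=p\cup\{(\sigma,\varepsilon)\}$, where
$\varepsilon\in\omega_1\setminus\rng(p)$. It is enough to show that distinct
$q$--twins $\bar{x},\bar{y}$ are $p$--twins. This is clear unless $\sigma$
occurs in one of the witnessing equations
$q(\partial_i\bar{x})=q(\partial_i\bar{y})$. That can happen only for
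$i=\ell$, and then $\partial_\ell\bar{x}=\partial_\ell\bar{y}=\sigma$, as the
value $\varepsilon$ is new. If $\bar{x},\bar{y}$ are $q$--twins by (i), then
they are $p$--twins by (ii) with $j=\ell$. If they are $q$--twins by (ii),
then $j\neq\ell$, so they share two different faces and $\bar{x}=\bar{y}$.
\medskip

\noindent (2)\qquad A countable function is a condition if and only if all its
finite subfunctions are. So unions give the least upper bounds required in (a)
and (b).

Let $\langle p_\alpha:\alpha<\omega_2\rangle\subseteq\bQ_A$. Choose countably
infinite sets $X_\alpha\subseteq\lambda$ containing all entries of all faces
from $\dom(p_\alpha)$, and bijections
$e_\alpha:\omega\longrightarrow X_\alpha$. Put
$Y_\alpha=\bigcup_{\gamma<\alpha}X_\gamma$. Let the {\em type} of $\alpha$ be
the triple consisting of
\begin{itemize}
\item the partial function $\sigma\mapsto p_\alpha(e_\alpha\circ\sigma)$ on
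the faces of members of $\omega^{n+1}$,
\item the set $\{\bar{k}\in\omega^{n+1}:e_\alpha\circ\bar{k}\in A\}$,
\item the partial function $e_\alpha\cap(\omega\times Y_\alpha)$.
\end{itemize}
Number the types which occur by distinct ordinals below $\omega_2$, and let
$f(\alpha)$ be the number of the type of $\alpha$. By CH, for each
$\gamma<\omega_2$ at most $\aleph_1$ types have the third component included
in $\omega\times Y_\gamma$. Let $E$ be the club of those $\alpha$ such that,
for every $\gamma<\alpha$, all these types have numbers below $\alpha$. If
${\rm cf}(\alpha)=\omega_1$ then $X_\alpha\cap Y_\alpha\subseteq Y_\gamma$ for
some $\gamma<\alpha$. So $f$ is regressive on
$\{\alpha\in E:{\rm cf}(\alpha)=\omega_1\}$.

Suppose that $\alpha<\alpha'$ have the same type. Then
$e_\alpha\circ e_{\alpha'}^{-1}$ is the identity on
$X_{\alpha'}\cap Y_{\alpha'}$, which includes $X_\alpha\cap X_{\alpha'}$. Its
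union with the identity on $X_\alpha$ is therefore a function
$\pi:X_\alpha\cup X_{\alpha'}\longrightarrow X_\alpha$. Comparing the first
two components of the types, we see that $q=p_\alpha\cup p_{\alpha'}$ is a
function and
\begin{enumerate}
\item[$(\oplus_1)$] $q(\sigma)=p_\alpha(\pi\circ\sigma)$ for all
$\sigma\in\dom(q)$,
\item[$(\oplus_2)$] $\bar{x}\in A\Leftrightarrow\pi\circ\bar{x}\in A$ for all
$\bar{x}\in(X_\alpha)^{n+1}\cup(X_{\alpha'})^{n+1}$.
\end{enumerate}
Let $\bar{x},\bar{y}$ be $q$--twins. By $(\oplus_1)$, the tuples
$\pi\circ\bar{x}$ and $\pi\circ\bar{y}$ are $p_\alpha$--twins. Since
$n\geq 3$, at least three faces of $\bar{x}$ are in $\dom(q)$, so any two
entries of $\bar{x}$ occur together in one of these faces. Each face in
$\dom(q)$ has all its entries in $X_\alpha$ or all in $X_{\alpha'}$. Thus
$\bar{x}$ cannot have one entry outside $X_\alpha$ and one outside
$X_{\alpha'}$, and $(\oplus_2)$ applies to it. The same goes for $\bar{y}$.
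Hence
\[\bar{x}\in A\ \Leftrightarrow\ \pi\circ\bar{x}\in A\ \Leftrightarrow\
\pi\circ\bar{y}\in A\ \Leftrightarrow\ \bar{y}\in A,\]
and $q$ is a condition above both $p_\alpha$ and $p_{\alpha'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}(2)]
The property $P_n(\lambda)$ passes to smaller cardinals, so we may assume that
$\lambda\geq\aleph_2$ is regular. Work in the extension given by \ref{GMA}.
Cardinals are preserved and no $\omega$--sequences of ordinals are added, so
$\lambda^{\aleph_0}=\lambda$. Let $n\geq 3$ and $A\subseteq\lambda^{n+1}$.
Then $|\bQ_A|\leq\lambda$, and by \ref{QA} some directed subset of $\bQ_A$
meets all the dense sets from \ref{QA}(1). Its union is an $\omega_1$--valued
function on the set of all faces, and it determines $A$ by \ref{twins}(i). Now
use CH and \ref{pattern}.
\end{proof}

\section{Concluding remarks}
The assumption $\kappa>\aleph_\omega$ in \ref{mainA}(2) cannot be dropped,
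because a smaller continuum makes the sequence eventually constant.

\begin{proposition}
\label{small}
If $\con=\aleph_k$, where $1\leq k<\omega$, then $\da(n)=\da(k+1)$ for all
$n>k$.
\end{proposition}

\begin{proof}
Fix $n$. We first recall a decomposition in the style of \cite{Ku51}: for any
$\ell<\omega$, if $|X|\leq\aleph_\ell$ then $X^n$ is the union of sets
$E_{s,j}$ (for $s\subseteq n$, $|s|\leq\ell$, $j<\omega$) such that
$\bar{x}\mapsto\bar{x}\rest s$ is one-to-one on $E_{s,j}$. For $\ell=0$ use
sets with at most one element. For $X=\omega_{\ell+1}$, take such covers
$E^\zeta_{s,j}$ of $(\zeta+1)^n$ for all $\zeta<\omega_{\ell+1}$. The
countably many sets $\{\bar{x}:\bar{x}\in E^{x_i}_{s,j}\}$ cover $X^n$, and on
each of them the restriction to the corresponding $s\cup\{i\}$ is one-to-one.

Apply this to $X=\mbR$ and $\ell=k$. If $A\subseteq E_{s,j}$, then
$\bar{x}\in A$ if and only if for each $i<n$ some member of $A$ agrees with
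$\bar{x}$ on $s\cup\{i\}$. So every subset of $\mbR^n$ is a countable union of
finite intersections of sets depending on at most $k+1$ coordinates. By
\ref{translate}(1), $\da(n)\leq\da(k+1)$.
\end{proof}

When $\con=\aleph_k$, Conclusion \ref{exact} controls $\da(n)$ for $n\leq k$,
and \ref{small} reduces all the other values to $\da(k+1)$. Our lower bound
does not reach that value, as free $(k+1)$--tuples need not exist. This leads
to the first of two questions which we leave open.

\begin{problem}
\begin{enumerate}
\item Assume $\con=\aleph_2$. Does $\Da{2}$ imply $\Da{3}$?
\item Does $P_2(\con^+)$ imply a positive answer to Ulam's question, that is,
$P_1(\con)$?
\end{enumerate}
\end{problem}

\end{document}
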